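# Gravitational radiation versus mass variation for two-body systems in eccentric orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, at lowest order, the secular evolution of a binary that emits gravitational waves while its masses vary, for any eccentricity, any mass ratio and any prescribed mass histories. A rescaling of lengths and a change of clock map the problem exactly onto the constant-mass one. This gives the orbit, the frequency, the coalescence time, a sharp merger criterion and the merger rate of a population. For power-law mass loss, we classify the possible trajectories and find two regimes with two turning points, which cannot occur on circular orbits. Two identical black holes that evaporate isotropically merge if their lifetime exceeds 10/3 of their constant-mass coalescence time, whatever the eccentricity. We prove that this threshold is also that of the unaveraged equations of motion in the weak-field limit. Binaries that fail to merge end at a finite separation, whose scaling we derive.

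## I. Introduction

A binary that loses mass tends to widen, whereas the emission of gravitational waves (GWs) makes it shrink. Each effect has long been understood on its own [1, 2]. Their competition was solved for circular orbits by Blachier, Barrau, Martineau and Renevey [3], for identical or strongly hierarchical masses varying as power laws. They found that the separation is either monotonic or has one turning point, and they left eccentric orbits open. This case matters, since binaries of primordial black holes (PBHs) formed in the early universe are typically very eccentric [4].

The follow-up study [5] also uses the circular solution. For cosmologically coupled black holes, Croker et al. [6] wrote secular equations with eccentricity. Ghodla et al. [7] solved them for circular orbits and expressed the lifetime through a weighted time integral, which is the closest precedent for our criterion. Corrections to the quadrupole flux from the mass derivatives were computed by Holgado and Ricker [8], and recently by Matei, Croitoru and Harko [9], who studied linear and exponential mass laws numerically. Inomata et al. [10] estimated the merger rate of evaporating PBHs with constant masses and noted that a time-dependent treatment was desirable. To our knowledge, no general eccentric solution or classification has been given, and the merger criterion has not been justified through the stage where orbit averaging fails.

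Section II derives the general solution and a convexity property of GW-driven decay. Sections III and IV apply them to Hawking evaporation and to phantom energy accretion. Section V gives the classification for all power laws. In Section VI, we remove the orbit averaging and determine the final state. Section VII treats evaporating black holes of arbitrary mass ratio.

## II. Mass variation and GW emission on an eccentric orbit

### A. Equations of motion

Let $m_1(t)$ and $m_2(t)$ be prescribed, smooth and positive on $[0,t_e)$, where $t_e$ may be infinite. We write $M=m_1+m_2$ and $\mu=m_1m_2/M$, and an index 0 denotes initial values. The separation $\mathbf r=r\mathbf n$ and the velocity $\mathbf v=\dot{\mathbf r}$ obey

$$
\dot{\mathbf v}=-\frac{GM}{r^2}\mathbf n-\Gamma(t)\mathbf v+A\dot r\,\mathbf n-B\mathbf v. \tag{1}
$$

The last two terms are the leading radiation reaction [11], evaluated with the instantaneous masses:

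$$
A=\frac{8G^2\mu M}{5c^5r^3}\left(3v^2+\frac{17GM}{3r}\right),\qquad
B=\frac{8G^2\mu M}{5c^5r^3}\left(v^2+\frac{3GM}{r}\right). \tag{2}
$$

The smooth function $\Gamma$ accounts for the momentum of the exchanged matter. The two standard cases have the form $\Gamma=\kappa\dot\mu/\mu$.

- If each body emits isotropically in its own rest frame, it feels no thrust and $\kappa=0$. Without GWs, $\mathbf r\times\mathbf v$ is conserved [2].
- If the exchanged matter carries no momentum in the center-of-mass frame, the force equals $d(\mu\mathbf v)/dt$ and $\kappa=1$. Without GWs, $\mu\,\mathbf r\times\mathbf v$ is conserved.

Reference [3] starts from the equation of motion of the first case but imposes the conservation law of the second. Its results therefore correspond to $\kappa=1$, whereas isotropic Hawking emission requires $\kappa=0$. We keep $\Gamma$ arbitrary and define

$$
W(t)=\frac{M}{M_0}\exp\left(2\int_0^t\Gamma\,dt'\right),\qquad \beta(t)=\frac{64G^3\mu M^2}{5c^5}. \tag{3}
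$$

For constant $\kappa$, one has $W=(M/M_0)(\mu/\mu_0)^{2\kappa}$.

The motion is planar, with polar angle $\phi$ and unit vector $\boldsymbol\lambda=d\mathbf n/d\phi$. With $\boldsymbol\ell=\mathbf r\times\mathbf v$, the osculating semi-latus rectum, eccentricity vector and semi-major axis are

$$
p=\frac{\ell^2}{GM},\qquad \mathbf e=\frac{\mathbf v\times\boldsymbol\ell}{GM}-\mathbf n,\qquad a=\frac{p}{1-e^2}.
$$

Set $\xi=\mathbf e\cdot\mathbf n$ and $\Omega=(GM/p^3)^{1/2}$. The following identities hold for any value of $e$:

$$
r=\frac{p}{1+\xi},\quad v^2=\frac{GM}{p}(1+2\xi+e^2),\quad \dot r=-\frac{GM}{\ell}\,\mathbf e\cdot\boldsymbol\lambda,\quad \dot\phi=\Omega(1+\xi)^2. \tag{4}
$$

Equation (1) gives $\dot{\boldsymbol\ell}=-(\Gamma+B)\boldsymbol\ell$. Differentiating the definitions, with $P\equiv Wp$, we obtain the exact equations

$$
\dot P=-2BP,\qquad \dot{\mathbf e}=-\left(\frac{\dot W}{W}+2B\right)(\mathbf e+\mathbf n)+A(\mathbf e\cdot\boldsymbol\lambda)\boldsymbol\lambda. \tag{5}
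$$

Introduce the compactness $\chi=GM/(c^2p)$ and the small parameter $\delta=(\mu/M)\chi^{5/2}$, so that $\delta\,\Omega=5\beta/(64p^4)$. Equations (2) and (4) give

$$
\frac{B}{\dot\phi}=\frac85\delta(1+\xi)(4+5\xi+e^2),\qquad
\frac{A}{\dot\phi}=\frac8{15}\delta(1+\xi)(26+35\xi+9e^2). \tag{6}
$$

We now average over $\phi$ at fixed $P$, $\mathbf e$ and $t$. This step is justified in Section VI. The term in $\dot W$ drops out, because $\mathbf e+\mathbf n=\mathbf v\times\boldsymbol\ell/(GM)$ and $\oint\mathbf v\,dt=0$ on a closed ellipse. The remaining averages are

$$
\left\langle\frac{d\ln P}{d\phi}\right\rangle=-\frac{8\delta}{5}(8+7e^2),\quad
\left\langle\frac{d\mathbf e}{d\phi}\right\rangle=-\frac{\delta}{15}(304+121e^2)\,\mathbf e,\quad
\left\langle\frac{dt}{d\phi}\right\rangle=\frac{(1-e^2)^{-3/2}}{\Omega}. \tag{7}
$$

### B. General solution

When the first two expressions in Eq. (7) are divided by the third, time enters only through $\beta/p^4=\beta W^4/P^4$. It can be absorbed in a new clock,

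$$
\tau(t)=\int_0^t w\,dt',\qquad w=\frac{\beta}{\beta_0}W^4. \tag{8}
$$

With $z=e^2$, the secular equations become

$$
\frac{dP}{d\tau}=-\frac{\beta_0(1-z)^{3/2}(8+7z)}{8P^3},\qquad
\frac{dz}{d\tau}=-\frac{\beta_0z(1-z)^{3/2}(304+121z)}{96P^4}. \tag{9}
$$

These are the constant-mass equations of Peters [1]. He integrated them with the increasing functions

$$
\gamma(e)=e^{12/19}\left(1+\tfrac{121}{304}e^2\right)^{870/2299},\qquad
I(e)=\int_0^e\frac{u^{29/19}\left(1+\frac{121}{304}u^2\right)^{1181/2299}}{(1-u^2)^{3/2}}\,du .
$$

If the masses were frozen at their initial values, the coalescence time would be

$$
t_{\rm cc}=\frac{12}{19}\,\frac{p_0^4\,I(e_0)}{\beta_0\,\gamma(e_0)^4}. \tag{10}
$$

The solution with varying masses is therefore

$$
\boxed{\;I\big(e(t)\big)=I(e_0)\left[1-\frac{\tau(t)}{t_{\rm cc}}\right],\qquad p(t)=\frac{p_0}{W(t)}\,\frac{\gamma(e(t))}{\gamma(e_0)}\;} \tag{11}
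$$

and the orbital frequency is $\omega=\Omega(1-e^2)^{3/2}$. Writing $\tau_e=\tau(t_e)$, the binary coalesces before $t_e$ if and only if

$$
t_{\rm cc}<\tau_e,\qquad\text{and then}\qquad \tau(t_{\rm coal})=t_{\rm cc}. \tag{12}
$$

The initial orbit enters this criterion only through $t_{\rm cc}$, and the mass variation only through $\tau$.

For $e_0=0$, Eq. (11) becomes $a=a_0W^{-1}(1-\tau/t_{\rm cc})^{1/4}$ with $t_{\rm cc}=a_0^4/(4\beta_0)$. For $\kappa=1$, the weight is $w\propto m^{15}$ for identical masses. In a strong hierarchy it is $m^9$ if the light mass $m$ varies, and $M^6$ if the heavy one does. This recovers the three circular families of Ref. [3] and the lifetime formula of Ref. [7].

### C. Convexity of the decay times

To count turning points, we use the decay times defined by $\theta_a^{-1}=-d\ln(Wa)/d\tau$ and $\theta_p^{-1}=-d\ln P/d\tau$. With $D=96+292z+37z^2$, Eq. (9) gives

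$$
\theta_a=\frac{96(Wa)^4(1-z)^{7/2}}{\beta_0D},\qquad \theta_p=\frac{8P^4}{\beta_0(1-z)^{3/2}(8+7z)}. \tag{13}
$$

Both vanish at $\tau=t_{\rm cc}$. Differentiating again with Eq. (9) shows that their slopes $Q=-d\theta/d\tau$ depend on the eccentricity alone:

$$
Q_a=4-\frac{z(304+121z)(1256+1608z+111z^2)}{2D^2}, \tag{14}
$$

$$
Q_p=4+\frac5{24}\cdot\frac{z}{8+7z}\cdot\frac{2+7z}{8+7z}\cdot\frac{304+121z}{1-z}. \tag{15}
$$

The three $z$-dependent factors in Eq. (15) are increasing, so $Q_p$ grows from 4 to infinity on $0\le z<1$. For the other slope,

$$
\frac{dQ_a}{dz}=-\frac{8}{D^3}\left(2290944+721408z+1460712z^2+1525301z^3-37740z^4\right).
$$

This is negative on $[0,1]$, so $Q_a$ falls from 4 to $1/2$. Since $z$ decreases with $\tau$, we conclude that, for $e_0>0$, **$\theta_a$ is strictly concave and $\theta_p$ is strictly convex in $\tau$**. For $e_0=0$ both are linear.

From $\theta(0)=\int_0^{t_{\rm cc}}Q\,d\tau$ we also get

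$$
\tfrac12t_{\rm cc}<\theta_a(0)\le4t_{\rm cc}\le\theta_p(0). \tag{16}
$$

The fraction of the $\tau$ interval spent below a fixed eccentricity $e$ is $I(e)/I(e_0)$, which vanishes as $e_0\to1$. In that limit, $\theta_a(0)/t_{\rm cc}\to1/2$ and $\theta_p(0)/t_{\rm cc}\to\infty$.

## III. Eccentric binaries of evaporating black holes

Consider two identical black holes with $\dot m=-\alpha_H/m^2$, where $\alpha_H$ is constant, and $\kappa=0$. Then $y\equiv m/m_0=(1-t/t_{\rm ev})^{1/3}$, with $t_{\rm ev}=m_0^3/(3\alpha_H)$.

### A. Evolution of the semi-major axis

Here $W=y$ and $w=y^7$, so that $\tau=\frac3{10}t_{\rm ev}(1-y^{10})$. For every eccentricity, Eq. (12) shows that the binary merges before evaporating if and only if

$$
t_{\rm ev}>\frac{10}{3}t_{\rm cc},\qquad\text{and then}\qquad t_{\rm coal}=t_{\rm ev}\left[1-\left(1-\frac{10\,t_{\rm cc}}{3\,t_{\rm ev}}\right)^{3/10}\right]. \tag{17}
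$$

With $\kappa=1$, the same calculation would give the threshold $6t_{\rm cc}$ of Ref. [3], again for every $e_0$.

The semi-major axis evolves as

$$
\frac{d\ln a}{d\tau}=-\frac1{\theta_a}+\frac1{3t_{\rm ev}-10\tau}. \tag{18}
$$

This has the sign of $\theta_a+10\tau-3t_{\rm ev}$, which increases with $\tau$ because $Q_a\le4$. Its final value is negative if the binary merges and positive otherwise. There are thus three regimes.

- If $t_{\rm ev}<\theta_a(0)/3$, the semi-major axis always grows.
- If $\theta_a(0)/3<t_{\rm ev}<10t_{\rm cc}/3$, it decreases and then grows.
- If $t_{\rm ev}>10t_{\rm cc}/3$, it decreases until coalescence.

The intermediate window is $4/3<t_{\rm ev}/t_{\rm cc}<10/3$ for circular orbits. It widens to $1/6<t_{\rm ev}/t_{\rm cc}<10/3$ as $e_0\to1$.

### B. Evolution of the frequencies

Since $\omega^{-2/3}\propto Wa/y^{4/3}$, the orbital frequency decreases when $\frac43\theta_a+10\tau>3t_{\rm ev}$. It has three analogous regimes, with the lower boundary moved to $t_{\rm ev}=4\theta_a(0)/9$.

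A very eccentric binary radiates mostly near periastron, where its angular velocity is $(1+e)^2\Omega$. The characteristic frequency of its bursts is therefore set by $\Omega$, which decreases when $\frac43\theta_p+10\tau>3t_{\rm ev}$. The left-hand side is convex, and it has an interior minimum if $Q_p(e_0)>15/2$, that is for $e_0\gtrsim0.72$. Two further behaviours then become possible.

- In a merging binary with $t_{\rm ev}<4\theta_p(0)/9$, $\Omega$ first drifts downward and then chirps.
- In a binary just short of the merger threshold, $\Omega$ can decrease, increase and decrease again.

The same happens for $1/p$ when $Q_p(e_0)>10$, that is for $e_0\gtrsim0.80$. The exact windows are given in Section V.

The mass at coalescence is $m_0y_c$, with $y_c=(1-10t_{\rm cc}/3t_{\rm ev})^{1/10}$. The final frequency and strain, which scale as $1/m$ and $m$, are multiplied by $1/y_c$ and $y_c$ respectively.

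### C. Merger rate

Consider isolated binaries formed at $t=0$ with the same masses and any distribution of $(a_0,e_0)$. Let $\mathcal R_{\rm cc}(t)$ be their comoving merger rate for constant masses. By Eq. (12), those that have merged by the time $t$ are exactly those with $t_{\rm cc}\le\tau(t)$. Hence $\mathcal R(t)=w(t)\mathcal R_{\rm cc}(\tau(t))$ for any mass history. For evaporation,

$$
\mathcal R(t)=\left(1-\frac t{t_{\rm ev}}\right)^{7/3}\mathcal R_{\rm cc}\!\left(\frac{3t_{\rm ev}}{10}\left[1-\left(1-\frac t{t_{\rm ev}}\right)^{10/3}\right]\right). \tag{19}
$$

For unperturbed early PBH binaries, $\mathcal R_{\rm cc}\propto t^{-34/37}$ [4]. The total number of mergers is then $(3/10)^{3/37}\simeq0.91$ times the number obtained by cutting off the constant-mass rate at $t_{\rm ev}$. The late rate is affected much more strongly, as it vanishes like $(t_{\rm ev}-t)^{7/3}$.

## IV. Accretion of phantom dark energy

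Accretion of a phantom fluid gives $\dot m\propto-m^2$ [12], hence $y=(1+t/t_B)^{-1}$ for a constant $t_B>0$. To compare with Ref. [3], we take identical masses and $\kappa=1$. Then $W=y^3$, $w=y^{15}$ and $\tau=t_B(1-y^{14})/14$. The binary merges if and only if $t_B>14t_{\rm cc}$, at

$$
t_{\rm coal}=t_B\left[\left(1-14\,t_{\rm cc}/t_B\right)^{-1/14}-1\right]. \tag{20}
$$

The circular formula of Ref. [3] thus holds at any eccentricity, provided $t_{\rm cc}$ is given by Eq. (10).

The trajectories do change. The sign of $\dot a$ is that of the increasing function $3\theta_a+14\tau-t_B$, so the non-monotonic regime occupies $3\theta_a(0)<t_B<14t_{\rm cc}$. The narrow circular window $12<t_B/t_{\rm cc}<14$ becomes $3/2<t_B/t_{\rm cc}<14$ as $e_0\to1$. In addition, $p$ can have two turning points when $Q_p(e_0)>14/3$, that is for $e_0\gtrsim0.45$.

## V. General power laws

Let both masses scale by the same factor $y(t)$, with

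$$
\dot y=-\frac{y^{1-k}}{t_*},\qquad t_*>0,\quad k\in\mathbb R. \tag{21}
$$

Hawking evaporation corresponds to $k=3$ and $t_*=3t_{\rm ev}$. A constant loss rate has $k=1$, exponential loss has $k=0$, and phantom accretion has $k=-1$.

For constant $\kappa\ge0$, define $q=1+2\kappa$ and $N=3+4q+k$. Then $W=y^q$, $w=y^{3+4q}$ and

$$
\tau=\frac{t_*}{N}\left(1-y^N\right),\qquad -\frac{d\ln y}{d\tau}=\frac1{t_*-N\tau}, \tag{22}
$$

with $\tau=-t_*\ln y$ if $N=0$. Thus $\tau_e=t_*/N$ for $N>0$, and $\tau_e=\infty$ otherwise. In all cases the merger condition is

$$
t_*>Nt_{\rm cc}. \tag{23}
$$

In particular, exponential mass loss does not prevent coalescence when $t_*>(3+4q)t_{\rm cc}$.

Let $X$ be one of the following measures of the size of the orbit. Each is proportional to $Wa/y^s$ or to $P/y^s$.

| $X$ | $a$ | $\omega^{-2/3}$ | $p$ | $\Omega^{-2/3}$ |
|---|---|---|---|---|
| decay time $\theta$ | $\theta_a$ | $\theta_a$ | $\theta_p$ | $\theta_p$ |
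| exponent $s$ | $q$ | $q+1/3$ | $q$ | $q+1/3$ |

Since $d\ln X/d\tau=-1/\theta+s/(t_*-N\tau)$, the quantity $X$ grows exactly when

$$
\Psi(\tau)\equiv s\,\theta(\tau)+N\tau>t_*. \tag{24}
$$

The function $\Psi$ is defined on $[0,t_{\rm cc}]$ and does not depend on $t_*$. Its end values are $s\theta(0)$ and $Nt_{\rm cc}$. If the binary does not merge, the interval $[\tau_e,t_{\rm cc}]$ is never reached. On that interval $\Psi>t_*$, so it contains no solution of $\Psi=t_*$. The turning points of $X$ are therefore exactly the crossings of the level $t_*$ by $\Psi$ on $[0,t_{\rm cc}]$.

For $e_0>0$, Section II C shows that $\Psi$ is strictly concave for $\theta_a$ and strictly convex for $\theta_p$. There are thus at most two crossings. Since $\Psi'=N-sQ(e)$, an interior extremum exists if and only if $N/s$ lies strictly between 4 and $Q(e_0)$. It occurs at the unique eccentricity $e_*$ such that $Q(e_*)=N/s$, and its value is

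$$
\Psi_*=s\,\theta\big|_{e=e_*}+Nt_{\rm cc}\left[1-\frac{I(e_*)}{I(e_0)}\right]. \tag{25}
$$

Comparing $t_*$ with $\Psi_*$ and with the two end values gives the complete list of regimes, boundaries excluded. Below, "in" and "out" mean that $X$ decreases and increases.

- If $s\theta(0)<t_*<Nt_{\rm cc}$, the evolution is **in–out**, without merger.
- If $Nt_{\rm cc}<t_*<s\theta(0)$, it is **out–in**, with merger.
- If $t_*$ is above both end values, the binary merges and $X$ decreases monotonically, with one exception. For $X=a$ or $\omega^{-2/3}$, the evolution is **in–out–in** when
$$
Q_a(e_0)<N/s<4\quad\text{and}\quad\max\{s\theta_a(0),Nt_{\rm cc}\}<t_*<\Psi_*. \tag{26}
$$
- If $t_*$ is below both end values, the binary does not merge and $X$ increases monotonically, with one exception. For $X=p$ or $\Omega^{-2/3}$, the evolution is **out–in–out** when
$$
4<N/s<Q_p(e_0)\quad\text{and}\quad\Psi_*<t_*<\min\{s\theta_p(0),Nt_{\rm cc}\}. \tag{27}
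$$

Whenever the condition on $N/s$ holds, the corresponding window in $t_*$ is non-empty, because the extremum is strict. For circular orbits $\Psi$ is linear and neither exception occurs.

The ranges of $Q_a$ and $Q_p$ determine which exponents allow two turning points at sufficiently large $e_0$:

| $X$ | allowed exponents |
|---|---|
| $a$ | $-3-7q/2<k<-3$ |
| $\omega^{-2/3}$ | $-17/6-7q/2<k<-5/3$ |
| $p$ | $k>-3$ |
| $\Omega^{-2/3}$ | $k>-5/3$ |

The required eccentricity can be modest. Reference [3] illustrates its out–in regime with $\dot m\propto-m^5$, which is $k=-4$ and $q=3$ here. For this law, $a$ admits the in–out–in regime as soon as $Q_a(e_0)<11/3$, that is for $e_0\gtrsim0.13$.

If the masses grow, Eq. (11) still applies. Both terms of $d\ln X/d\tau$ are then negative and there is no turning point.

## VI. Beyond the orbit average

Averaging fails near coalescence. It also fails near the end of evaporation, when the orbital period exceeds the remaining lifetime. One may therefore ask whether Eq. (12) predicts the actual fate of the solutions of Eq. (1).

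We fix $e_0<1$, as well as $m_i/M_0$ and $W$ as functions of $t/t_{\rm cc}$, and we let the initial compactness $\chi_0$ tend to zero. Times and lengths are compared in units of $t_{\rm cc}$ and $p_0$. The product $\delta_0\Omega_0t_{\rm cc}$ is constant in this limit, so the number of orbits diverges.

We use the periodic averaging theorem ([13], Theorem 2.8.1) in the following form. Consider

$$
\frac{dY}{d\phi}=\epsilon\,[F(Y,\phi)+R],\qquad |R|\le\rho,
$$

where $F$ is continuously differentiable and $2\pi$-periodic in $\phi$, and $Y$ lies in a compact convex domain. Let $\bar Y$ solve $d\bar Y/d\phi=\epsilon\langle F\rangle(\bar Y)$ with the same initial value, and suppose that it stays at least a distance $d>0$ from the boundary for $0\le\epsilon\Delta\phi\le L$. Then, for small $\epsilon+\rho$,

$$
|Y-\bar Y|\le C(\epsilon+\rho) \tag{28}
$$

on this interval. The constants depend only on $L$, $d$ and the bounds on $F$ and its derivatives. The cited theorem is the case $R=0$, and Gronwall's inequality accounts for $R$.

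Equations (4)–(6) have this form, with $Y=(P/p_0,\mathbf e,t/t_{\rm cc})$, $\epsilon=\delta_0$ and $R=0$. Hence Eq. (11) holds up to $O(\delta_0)$ on any fixed interval $[0,t_1]$ that ends before both coalescence and $t_e$. It remains to control the motion after $t_1$.

### A. Merging binaries

Suppose that $t_{\rm cc}<\tau_e$. Since Eq. (1) is a weak-field equation, we define the merger as the first time at which $\chi$ reaches a fixed, sufficiently small number $\chi_m$.

Choose $t'$ between $t_{\rm coal}$ and $t_e$. On $[0,t']$, let $\beta_{\min}$ be the minimum of $\beta$, and let $\Lambda$ bound the absolute logarithmic derivatives of $\mu$, $M$ and $W$. Assume that, at some time $t_j$, one has $e\le1/2$ and $\chi<\chi_m$, and that $\rho_j=\Lambda p_j^4/\beta_{\min}$ is small.

We apply Eq. (28) to $Y=(p/p_j,\mathbf e)$, with $\epsilon=\delta_j<\chi_m^{5/2}$, on the domain $1/8\le p/p_j\le2$, $e\le3/4$. A bounded range of $\epsilon\Delta\phi$ lasts a time $O(p_j^4/\beta_{\min})$, during which the masses change by a fraction $O(\rho_j)$. The terms in $\dot W/W$ contribute $O(\Lambda/\Omega_j)=O(\epsilon\rho_j)$ to $dY/d\phi$. The system is thus the constant-mass one, with a remainder $R=O(\rho_j)$.

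By Eq. (7), the averaged constant-mass solution reaches $p=p_j/4$ within $\epsilon\Delta\phi\le1/32$. At that point $\gamma(e)\le\gamma(1/2)/4$, so $e<1/4$. If $\chi_m$ and $\rho_j$ are below suitable absolute constants, the exact solution therefore reaches a time $t_{j+1}$ with

$$
p_{j+1}\le\frac{p_j}{2},\qquad e\le\frac12,\qquad t_{j+1}-t_j\le C\,\frac{p_j^4}{\beta_{\min}}. \tag{29}
$$

Since $\rho_{j+1}<\rho_j$, this step can be repeated until $\chi$ reaches $\chi_m$. This takes finitely many steps, and a total time below $2Cp_1^4/\beta_{\min}$.

In Eq. (11), both $p$ and $e$ tend to zero as $t\to t_{\rm coal}$. For $t_1$ close enough to $t_{\rm coal}$ and $\chi_0$ small, the iteration can thus be started at $t_1$, and it ends before $t'$. Before $t_1$, one has $\chi=O(\chi_0)<\chi_m$. Letting $\chi_0\to0$ and then $t_1\to t_{\rm coal}$ proves that **the unaveraged merger time converges to the value given by Eq. (12)**.

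### B. Non-merging binaries

Suppose now that $t_{\rm cc}>\tau_e$, that $M$ and $W$ are non-increasing, and that

$$
\int_0^{t_e}\frac{\beta}{W}\,dt<\infty. \tag{30}
$$

For $\kappa=0$, one has $\beta/W\propto m_1m_2$. The conditions on the mass history then hold for Hawking evaporation at any mass ratio, and for $\dot m\propto-m^2$.

Without GWs, isotropic mass loss never decreases the osculating periastron [14]. We extend this fact to an inequality that includes radiation reaction. It involves no averaging and remains valid when $e\ge1$.

Set $K=W(1+e)$, so that $r\ge P/K$. Equation (5) gives

$$
\frac{d(W\mathbf e)}{dt}=-\dot W\mathbf n+W\left[-2B(\mathbf e+\mathbf n)+A(\mathbf e\cdot\boldsymbol\lambda)\boldsymbol\lambda\right].
$$

Since $0\le A\le3B$, the component of the bracket along $\mathbf e$ is at most $2B(1-e)+3Be\le2B(1+e)$. At $e=0$ its norm is $2B$. Hence, for the right derivative,

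$$
\dot K\le\dot W+|\dot W|+2BK=2BK. \tag{31}
$$

Next, insert $r\ge p/(1+e)$ and $v^2\le GM(1+e)^2/p$ in Eq. (2). With $Z\equiv P^4/K^5$, this gives

$$
B\le\frac{\beta(4+e)(1+e)^4}{8p^4}\le\frac{\beta}{2WZ}. \tag{32}
$$

Equations (5), (31) and (32) imply $\dot Z\ge-18BZ\ge-9\beta/W$. Suppose that, at some time $t_1$,

$$
18\int_{t_1}^{t_e}\frac\beta W\,dt\le Z(t_1). \tag{33}
$$

Then $Z\ge Z(t_1)/2$ at all later times, and Eq. (32) gives $\int_{t_1}^tB\,dt'\le1/18$. Consequently,

$$
P\ge P(t_1)\exp(-\tfrac19),\qquad K\le K(t_1)\exp(\tfrac19),\qquad r\ge\frac45\,\frac{p(t_1)}{1+e(t_1)}. \tag{34}
$$

Together with $v^2\le GMK^2/(WP)$, these bounds show that the solution exists up to $t_e$.

It remains to check Eq. (33). On the averaged solution, $K<2$, and $P$ stays above its value $P_e>0$ at $\tau_e$. For any fixed $t_1$ and small enough $\chi_0$, we thus have $Z(t_1)\ge P_e^4/64$. By Eq. (30), $t_1$ can be chosen so that the left-hand side of Eq. (33) is smaller than this number.

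It follows that $r$ and $p$ stay above a fixed fraction of $p_0$, and that $\chi=O(\chi_0)$ throughout. **The binary does not merge, even during the non-adiabatic stage.**

### C. Final state after evaporation

For identical evaporating black holes that do not merge, Eq. (11) gives $a\to\infty$ at $t_{\rm ev}$, as does the circular solution of Ref. [3]. This divergence comes from the averaging. The loss of adiabaticity is well known for planets around mass-losing stars [14, 15], and we can locate it here.

Let $\sigma=t_{\rm ev}-t=t_{\rm ev}y^3$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants independent of $\chi_0$. As long as $P\asymp p_0$,

$$
\eta\equiv\frac1{\Omega\sigma}\asymp\frac{1}{\Omega_0t_{\rm ev}\,y^5},\qquad \rho\equiv\frac{\beta\sigma}{p^4}\asymp y^{10}. \tag{35}
$$

Starting from $t_1$, divide the evolution into steps in which $\sigma$ is halved. In step $j$, apply Eq. (28) to $Y=(P/P_j,\mathbf e,\sigma/\sigma_j)$, with $\epsilon=\eta_j$. Radiation reaction is a remainder of order $\delta_j/\eta_j=5\rho_j/64$. Without it, the averaged $P$ and $\mathbf e$ are constant. Each step therefore changes $\ln P$ and $\mathbf e$ by $O(\eta_j+\rho_j)$.

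By Eq. (35), $\eta_j$ grows geometrically and $\rho_j$ decays geometrically. Stop at the first step where $\eta_j$ exceeds a small constant $\eta_*$. The accumulated change is then $O(\eta_*+\rho(t_1))$. We choose $\eta_*$ small and $t_1$ late, both independently of $\chi_0$. By induction, $e$ remains below $(1+e_0)/2$ and $P$ within a factor 2 of $P(t_1)$, so the constants are uniform over all steps.

At the stopping time, $y=y_*\asymp(\Omega_0t_{\rm ev})^{-1/5}$, with $r\asymp p_0/y_*$ and $K\asymp y_*$. Condition (33) holds there, since the ratio of its two sides is $O(y_*^{10})$. From then on, Eq. (34) gives $r\gtrsim p_0/y_*$ and $v\lesssim\Omega_0p_0y_*$.

In the remaining time $t_{\rm ev}y_*^3$, the separation can thus change by at most $O(p_0/y_*)$. The matching lower bound on the speed follows from $v\ge\ell/r$ and $\ell^2=GM_0P$. The acceleration is bounded, so $r$ and $v$ have limits at $t_{\rm ev}$, and

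$$
r(t_{\rm ev})\asymp p_0\,(\Omega_0t_{\rm ev})^{1/5},\qquad v(t_{\rm ev})\asymp\Omega_0p_0\,(\Omega_0t_{\rm ev})^{-1/5}. \tag{36}
$$

As $M\to0$ while $v$ stays away from zero, the pair becomes unbound shortly before it disappears, at a finite separation.

### D. Domain of validity

These results concern Eq. (1), which omits the conservative post-Newtonian terms and the mass derivatives in the radiation reaction [8, 9]. The latter are small corrections when the masses vary slowly over an orbit [3, 5]. In the last stage of evaporation they need not be small compared with the retained radiation reaction, and we have not bounded them.

The limit $\chi_0\to0$ is taken at fixed $e_0$. It does not cover nearly parabolic orbits whose binding energy changes appreciably in a single passage.

Finally, condition (30) fails for the model of Section IV, which has $\kappa=1$. Its merging branch is fully covered by Section VI A, but its non-merging branch is justified only over finite time intervals.

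## VII. Case of an arbitrary mass ratio

Unequal black holes evaporate at different relative rates, so they fall outside Section V. Equation (11) still applies. Let $x\le1$ be the initial ratio $m_2/m_1$, let $t_{\rm ev}$ be the lifetime of the lighter body, and set $u=t/t_{\rm ev}$. For $\kappa=0$,

$$
y_1=(1-x^3u)^{1/3},\quad y_2=(1-u)^{1/3},\quad W=\frac{y_1+xy_2}{1+x},\quad w=y_1y_2W^5 .
$$

The binary merges before the lighter body disappears if and only if $t_{\rm cc}<\mathcal C(x)\,t_{\rm ev}$, where $\mathcal C=\int_0^1w\,du$. Expanding $W^5$ and using Euler's integral for the hypergeometric function gives

$$
\mathcal C(x)=\frac1{(1+x)^5}\sum_{j=0}^5\binom5j\frac{3x^j}{4+j}\;{}_2F_1\!\left(\frac{j-6}3,1;\frac{7+j}3;x^3\right). \tag{37}
$$

At fixed $u$, $y_1$ decreases with $x$. So does $W$, since $y_2\le y_1$. Hence $\mathcal C$ decreases from $\mathcal C(0)=3/4$ to $\mathcal C(1)=3/10$. For all mass ratios and eccentricities, the binary therefore merges if $t_{\rm cc}<3t_{\rm ev}/10$, and it does not if $t_{\rm cc}>3t_{\rm ev}/4$.

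The three regimes of the semi-major axis also persist. The rate $h=-\dot W/W=\alpha_H(m_1^{-2}+m_2^{-2})/M$ increases with time, and $\dot a$ has the sign of $\theta_a-w/h$. Since $\dot w/w<-5h$,

$$
\frac{d}{d\tau}\left(\theta_a-\frac wh\right)=-Q_a-\frac{\dot w}{wh}+\frac{\dot h}{h^2}>1 .
$$

There is thus at most one turning point, which is a minimum. If the binary merges, $\theta_a\to0$ and $a$ decreases throughout. If it does not, $w/h\to0$ and $a$ eventually grows. It grows from the start when $h(0)\theta_a(0)>1$, that is when

$$
t_{\rm ev}<\frac{x(1+x^2)}{3(1+x)}\,\theta_a(0). \tag{38}
$$

## VIII. Conclusion

At lowest order, a binary with prescribed varying masses follows a constant-mass Peters trajectory, once lengths are multiplied by $W$ and time is replaced by $\tau$. This solves the eccentric problem left open in Ref. [3], with no restriction on the mass ratio or on the mass laws. It also converts any constant-mass merger rate of isolated binaries into its varying-mass counterpart.

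For power laws, the convexity properties of the two decay times determine all the regimes. There are at most two turning points, and two occur only on eccentric orbits. For Hawking evaporation, the merger threshold on $t_{\rm cc}/t_{\rm ev}$ ranges from $3/10$ to $3/4$ with the mass ratio. This threshold holds for the unaveraged dynamics in the weak-field limit. For identical black holes that do not merge, the final separation is finite and scales as the fifth root of $\Omega_0t_{\rm ev}$.

The mapping requires a radiation reaction that is homogeneous in the orbital size, and mass histories that do not depend on the orbit. Higher post-Newtonian orders and orbit-dependent accretion break these properties and remain to be treated.
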